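\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\prob}[1]{\mathbb{P}\bigl[#1\bigr]}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\title{A short proof of Shearer's conjecture on graphs with few cherries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph with at most $r$ cherries (paths on three
vertices). Sudakov and Volec proved that an edge-coloring of $K_n$ contains a
properly colored copy of $G$ whenever each color appears at most
$n/(560r^{3/4})$ times at each vertex, which settled a conjecture of Shearer
from 1979. We give a short, self-contained proof of this theorem and of its
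rainbow counterpart, with better constants.

We keep their two-stage embedding, but in place of their classification and
enumeration of bad events, the main theorem needs only four first-moment
estimates.
\end{abstract}

\section{Introduction}

By the canonical Ramsey theorem of Erd\H{o}s and Rado~\cite{ER}, every
edge-coloring of a large complete graph contains a monochromatic, a
lexicographic or a rainbow copy of a given graph $G$. When no color is used too
often, one may hope to avoid repeated colors even if $G$ is spanning. A coloring
$c$ of $E(K_n)$ is \emph{locally $k$-bounded} if every color class has maximum
degree at most $k$, and \emph{globally $k$-bounded} if every color class has at
most $k$ edges. We call $c$ \emph{$G$-proper} if in some copy of $G$
intersecting edges get distinct colors, and \emph{$G$-rainbow} if in some copy
of $G$ all edges get distinct colors.

\subsection{Properly colored copies in locally bounded colorings}

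Bollob\'as and Erd\H{o}s~\cite{BE} showed in 1976 that locally
$(n/69)$-bounded colorings contain a properly colored Hamilton cycle.
Shearer~\cite{Sh} improved the constant and suggested that the cycle can be
replaced by any graph with linearly many \emph{cherries}, that is, paths on
three vertices.

\begin{conjecture}
Fix $s$ and $k$, and let $n$ be large. Then locally $k$-bounded colorings of
$E(K_n)$ are $G$-proper for all $n$-vertex graphs $G$ with at most $sn$ cherries.
\end{conjecture}

Alon, Jiang, Miller and Pritikin~\cite{AJMP} proved this for graphs of bounded
degree. B\"ottcher, Kohayakawa and Procacci~\cite{BKP} used the local lemma to
handle the graphs in which no vertex lies in too many cherries. The conjecture
was settled by Sudakov and Volec~\cite{SV}, who proved the following theorem
with $560$ in place of $240$.

\begin{theorem}\label{thm:proper}
Let $r\ge1$ and let $G$ be a graph with $n$ vertices and at most $r$ cherries.
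Then every locally $\bigl(\frac{n}{240r^{3/4}}\bigr)$-bounded coloring of
$E(K_n)$ is $G$-proper.
\end{theorem}

For constant $k$ this allows $\Theta(n^{4/3})$ cherries, and a construction
in~\cite{SV} shows that this order is best possible.

The purpose of this note is to give a short proof of Theorem~\ref{thm:proper}.
Two ideas come from~\cite{SV}: placing a few exceptional vertices on a properly
colored clique before embedding the rest at random, and bounding the number of
cherries that end at a vertex by the Cauchy--Schwarz inequality. In~\cite{SV}
the clique must satisfy a codegree condition for each pair of its vertices, and
the bad events are then split into five classes and counted in twelve claims and
seven corollaries.

We make three changes. First, as the hypothesis in~\cite{BKP} suggests, we
select the exceptional vertices by the number of cherries through them. This
removes the degree ordering and the separate treatment of small $r$. Second, we
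observe that one bound on the \emph{sum} of the codegrees suffices, so a
uniformly random set serves as the clique. Third, and most importantly, we never
count bad events. We bound the expected number of monochromatic cherries through
a single vertex, summing over cherries of $G$ when the vertex belongs to $G$ and
over cherries of $K_n$ when it belongs to $K_n$. Each sum has just two kinds of
terms.

\subsection{Rainbow copies in globally bounded colorings}

Albert, Frieze and Reed~\cite{AFR} found rainbow Hamilton cycles in globally
$\alpha n$-bounded colorings for a constant $\alpha>0$, and this was extended
in~\cite{BKP} to all graphs of bounded degree. For graphs with few cherries,
Sudakov and Volec~\cite{SV} obtained the next result with the constant $1512$.
It needs only two more claims in our approach.

\begin{theorem}\label{thm:rainbow}
Let $r\ge1$ and let $G$ be a graph with $n$ vertices and at most $r$ cherries.
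Then every globally $\bigl(\frac{n}{640r^{3/4}}\bigr)$-bounded coloring of
$E(K_n)$ is $G$-rainbow.
\end{theorem}

\section{A local lemma for random bijections}

We identify a bijection between two disjoint sets with a perfect matching, and
write $V(F)$ for the set of vertices covered by a matching $F$. The next lemma
is standard: it follows at once from the lopsided local lemma of Erd\H{o}s and
Spencer~\cite{ES} and the negative dependency graph of Lu and
Sz\'ekely~\cite{LS}, the tools used in~\cite{SV}. For completeness we prove it
directly, combining the switching of~\cite{ES} with an induction on vertex sets
in the style of Bernshteyn~\cite{Be}.

\begin{lemma}\label{lem:local}
Let $S$ and $Q$ be disjoint sets of equal size, and let $f$ be a uniformly
random perfect matching between them. Let $\cF$ be a family of nonempty
matchings between $S$ and $Q$, each with at most $s$ edges. If the \emph{load}
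\[
\sum_{F\in\cF:\ z\in V(F)}\prob{F\subseteq f}
\]
of every vertex $z\in S\cup Q$ is at most $\frac1{8s}$, then some perfect
matching contains no member of $\cF$.
\end{lemma}

\begin{proof}
For $Z\subseteq S\cup Q$, let $A_Z$ be the event that $f$ contains no member of
$\cF$ all of whose vertices are in $Z$. We first show that
\begin{equation}\label{eq:switch}
\prob{A_Z\mid F\subseteq f}\le\prob{A_Z}
\qquad\text{whenever } F\in\cF \text{ and } V(F)\cap Z=\emptyset.
\end{equation}
Insert the edges of $F$ into $f$ one at a time: to insert a missing edge $uv$,
replace the current edges $uv'$ and $u'v$ by $uv$ and $u'v'$. Every perfect
matching containing the first $i$ edges of $F$ arises from exactly $|S|-i+1$
perfect matchings containing the first $i-1$. Hence the result $f'$ is uniform
among those containing $F$. No edge inside $Z$ was removed, so if $A_Z$ holds
for $f'$, then it holds for $f$. This proves~\eqref{eq:switch}.

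Next we show by induction on $|Z|$ that
\begin{equation}\label{eq:step}
\prob{A_Z}\ge\Bigl(1-\frac1{4s}\Bigr)\prob{A_{Z\setminus\{z\}}}
\qquad\text{for all } z\in Z.
\end{equation}
If $A_{Z\setminus\{z\}}$ holds and $A_Z$ fails, then $f$ contains some $F\in\cF$
with $z\in V(F)\subseteq Z$, and $A_{Z\setminus V(F)}$ holds. Since
$|V(F)|\le2s$ and $(1-\frac1{4s})^{2s}\ge\frac12$, the induction hypothesis
gives $\prob{A_{Z\setminus V(F)}}\le2\,\prob{A_{Z\setminus\{z\}}}$. Summing over
these $F$ and using~\eqref{eq:switch}, we get
\[
\prob{A_{Z\setminus\{z\}}}-\prob{A_Z}
\le\sum_F\prob{F\subseteq f}\,\prob{A_{Z\setminus V(F)}}
\le\frac1{4s}\,\prob{A_{Z\setminus\{z\}}},
\]
which is~\eqref{eq:step}. As $\prob{A_\emptyset}=1$, it follows that
$\prob{A_{S\cup Q}}>0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:proper} and~\ref{thm:rainbow}}

The plan is to place the vertices of $G$ that lie in many cherries on a suitable
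clique, to map the other vertices at random, and to check that all loads are
small.

Let $C=240$ for Theorem~\ref{thm:proper} and $C=640$ for
Theorem~\ref{thm:rainbow}, and put
\[
t:=r^{1/4},\qquad k:=\frac{n}{Ct^3}.
\]
In both cases the given coloring $c$ is locally $k$-bounded, so every edge of
$K_n$ lies in at most $2k$ monochromatic cherries. We may assume $n\ge2$. Then
$k\ge1$, that is, $n\ge Ct^3$. We begin with one lemma about $G$ and one about
$c$.

\begin{lemma}\label{lem:graph}
Every vertex of $G$ has degree at most $2t^2$ and is a leaf of at most $2t^3$
cherries.
\end{lemma}

\begin{proof}
We have $\sum_w\binom{\deg(w)}2\le t^4$. The degree bound follows because
$\binom d2\ge d^2/4$ for $d\ge2$. By the Cauchy--Schwarz inequality, the number
of cherries with a leaf $u$ is
\[
\sum_{w\in N(u)}(\deg(w)-1)
\le\Bigl(\deg(u)\sum_{w\in N(u)}(\deg(w)-1)^2\Bigr)^{1/2}
\le\sqrt{2t^2\cdot2t^4}=2t^3.\qedhere
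\]
\end{proof}

\begin{lemma}\label{lem:clique}
For every integer $0\le\ell\le t$, there is a properly colored clique
$P\subseteq V(K_n)$ of size $\ell$ such that at most $t^2k$ monochromatic
cherries have both leaves in $P$. If $c$ is globally $k$-bounded, then $P$ can
be taken rainbow.
\end{lemma}

\begin{proof}
A uniformly random $\ell$-set $P$ contains $j$ given vertices with probability
at most $(t/n)^j$, and there are at most $n^2k/2$ monochromatic cherries. The
expected number of them with both leaves in $P$ is thus at most $t^2k/2$, so
this number exceeds $t^2k$ with probability at most $1/2$. The probability that
one of them lies inside $P$ is at most $t^3k/(2n)<1/C$. If $c$ is globally
$k$-bounded, then at most $n^2k/4$ pairs of disjoint edges are monochromatic,
and $P$ contains such a pair with probability at most $t^4k/(4n^2)<1/C$. These
three probabilities add up to less than $1$.
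\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Let $L$ be the set of vertices of $G$ that lie in more than $3t^3$ cherries.
Each of the at most $t^4$ cherries has three vertices, so $|L|\le t$. Take $P$
from Lemma~\ref{lem:clique} with $\ell=|L|$, and let $S:=V(G)\setminus L$ and
$Q:=V(K_n)\setminus P$. Fix any bijection $L\to P$, and extend it by a uniformly
random bijection $S\to Q$ to a map $f:V(G)\to V(K_n)$.

Put $p:=1.1/n$. Since $|Q|-3\ge n-4t\ge1/p$, we have the following fact, which
gives all the probability bounds below.
\begin{itemize}
\item[$(*)$] Conditioned on the images of at most three vertices of $G$, any
other vertex is mapped to a given vertex of $Q$ with probability at most $p$.
\end{itemize}

\begin{claim}\label{cl:1}
For $u\in S$, the expected number of monochromatic cherries of $f(G)$ through
$f(u)$ is at most $10/C$.
\end{claim}

\begin{proof}
There are at most $3t^3$ cherries of $G$ through $u$. If such a cherry has a
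leaf in $S$, reveal the images of its other two vertices. At most $k$ positions
of the leaf make it monochromatic, so this happens with probability at most
$kp$.

If instead both leaves are in $L$, then $u$ is the middle vertex. A
monochromatic image must be one of the at most $t^2k$ cherries from
Lemma~\ref{lem:clique}, and each of those has $f(u)$ as its middle vertex with
probability at most $p$. The expectation is therefore at most
$3t^3kp+t^2kp\le4.4/C$.
\end{proof}

\begin{claim}\label{cl:2}
For $v\in Q$, the expected number of monochromatic cherries of $f(G)$ through
$v$ is at most $10/C$.
\end{claim}

\begin{proof}
Every cherry of $K_n$ through $v$ contains an edge $vy$, and each such edge lies
in at most $2k$ monochromatic cherries. Fix one of these cherries. If $y\in P$,
it can belong to $f(G)$ only if one of the at most $2t^2$ neighbors of
$f^{-1}(y)$ is mapped to $v$. This has probability at most $2t^2p$.

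If $y\in Q$, then the middle vertex and one leaf of the cherry are in $Q$.
Reveal the preimage of the other leaf. It is a leaf of at most $2t^3$ cherries
of $G$, and each of them is mapped onto our cherry with probability at most
$p^2$. Summing over $y$, the expectation is at most
\[
2k\,\bigl(t\cdot2t^2p+n\cdot2t^3p^2\bigr)=9.24/C.\qedhere
\]
\end{proof}

For every cherry of $G$ and every outcome of $f$ that makes it monochromatic,
put into $\cF$ the restriction of $f$ to the vertices of this cherry that lie in
$S$. These matchings have at most three edges, and they are nonempty because $P$
is properly colored. Whenever $f$ contains a member of $\cF$, the corresponding
cherry is monochromatic, and distinct members contained in $f$ come from
distinct cherries. By Claims~\ref{cl:1} and~\ref{cl:2}, every load is at most
$10/C=1/24$. Lemma~\ref{lem:local} with $s=3$ now gives an outcome for which
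$f(G)$ is properly colored.
\end{proof}

For a rainbow copy we must also avoid \emph{bad pairs}, by which we mean two
disjoint edges of $f(G)$ of the same color.

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
Define $L,S,P,Q$ and $f$ as above, with $P$ rainbow. Then $(*)$ and
Claims~\ref{cl:1} and~\ref{cl:2} still hold. Summing $d\le1+\binom d2$ over the
degrees of $G$ gives $2e(G)\le n+t^4$, so $e(G)\le nt$.

\begin{claim}\label{cl:3}
For $u\in S$, the expected number of bad pairs covering $f(u)$ is at most
$10/C$.
\end{claim}

\begin{proof}
Consider disjoint edges $e,e'$ of $G$ with $u\in e$. There are at most
$2t^2\cdot nt$ such pairs. If one of the two edges lies inside $S$, reveal the
image of the other. At most $k$ edges have its color, so the pair becomes bad
with probability at most $2kp^2$.

Otherwise both edges meet $L$. Fix one of the at most $t\cdot2t^2$ choices of
$e'$ and reveal its image. Each of the at most $k$ edges of the same color can
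be the image of such an $e$ only if its unique endpoint in $Q$ is $f(u)$, which
has probability at most $p$. In total, the expectation is at most
$4t^3knp^2+2t^3kp=7.04/C$.
\end{proof}

\begin{claim}\label{cl:4}
For $v\in Q$, the expected number of bad pairs covering $v$ is at most $10/C$.
\end{claim}

\begin{proof}
An edge of $K_n$ with an endpoint in $Q$ belongs to $f(G)$ with probability at
most $2t^2p$, as we see by revealing the preimage of its other endpoint.
Consider disjoint edges $vy$ and $g$ of $K_n$ of the same color. At most $tk$
such pairs have $y\in P$, and they contribute at most $tk\cdot2t^2p$.

If $y\in Q$, reveal the preimages of the endpoints of $g$. Whatever they are,
$vy$ belongs to $f(G)$ with probability at most $2e(G)p^2\le2ntp^2$. At most
$t^2k/2$ of these pairs have $g\subseteq P$. In each of the at most $nk$ others,
$g$ belongs to $f(G)$ with probability at most $2t^2p$. Hence the expectation is
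at most
\[
2t^3kp+2ntp^2\bigl(t^2k/2+nk\cdot2t^2p\bigr)=8.734/C.\qedhere
\]
\end{proof}

Enlarge $\cF$ by the restrictions of $f$ that arise in the same way from bad
pairs. They are nonempty since $P$ is rainbow, and they have at most four edges.
By the four claims, every load is at most $20/C=1/32$, so Lemma~\ref{lem:local}
with $s=4$ yields a rainbow copy of $G$.
\end{proof}

\section{Concluding remarks}

Sudakov and Volec~\cite{SV} asked whether the order $n/r^{3/4}$ in
Theorem~\ref{thm:proper} is optimal for $r\ll n^{4/3}$. The proof above shows
where there is room to spare, and a more careful choice of $P$ gives a negative
answer.

\begin{proposition}
There is a constant $C$ such that if $G$ has $n$ vertices and at most $r$
cherries, where $1\le r\le(n/C)^{4/3}$, then every locally
$\bigl(\frac n{Cr^{2/3}}\bigr)$-bounded coloring of $E(K_n)$ is $G$-proper.
\end{proposition}

\begin{proof}
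Let $C$ be large, and put $q:=r^{1/3}$, $k:=n/(Cq^2)$ and
$K:=n/(\sqrt C\,r^{3/4})\ge\sqrt C$. Let $L$ consist of the at most $q$ vertices
of $G$ that lie in more than $3q^2$ cherries.

Include each vertex of $K_n$ in a set $P'$ independently with probability
$10q/n$. By the inequalities of Chebyshev and Markov, with probability at least
$1-\frac16-\frac{500}C-\frac12\ge\frac14$ we have $|P'|\ge2q$, at most $q$
monochromatic cherries lie inside $P'$, and at most $100q^2k$ have both leaves
in $P'$. Let $nX_v$ count the monochromatic cherries with one leaf $v$ and the
other in $P'$. Then $X_v$ is a sum of independent $[0,1]$-valued variables and
has mean $\mu\le10qk/n$. Since $e\mu/K\le r^{5/12}/n\le n^{-4/9}$, Chernoff's
bound gives $\prob{X_v\ge K}\le(e\mu/K)^K\le n^{-4/3}$. So we can fix $P'$ with
the three properties above and with $X_v<K$ for all $v$. Delete a vertex from
each monochromatic cherry inside $P'$, let $P$ consist of $|L|$ of the remaining
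vertices, and define $S,Q,f$ and $\cF$ as in the proof of
Theorem~\ref{thm:proper}. Note that $(*)$ still holds.

As in Claim~\ref{cl:1}, the load of $u\in S$ is at most $103q^2kp=O(1/C)$. The
monochromatic cherries through $v\in Q$ are of three kinds. Those with an edge
from $v$ to $P$ contribute at most $2kp\sum_{a\in L}\deg(a)=O(1/C)$ to its load,
because the degree sum is at most $q+\sqrt{2rq}$ by Cauchy--Schwarz. Those
inside $Q$ contribute at most $2nk\cdot2rp^3=O(1/C)$. The rest have one leaf
$v$, the middle vertex in $Q$ and the other leaf in $P$, so as in
Claim~\ref{cl:2} they contribute at most $nK\cdot2r^{3/4}p^2=O(1/\sqrt C)$. For
large $C$, Lemma~\ref{lem:local} applies.
\end{proof}

The exponent $2/3$ cannot be lowered. Indeed, $K_m$ has $\Theta(m^3)$ cherries,
and by~\cite{AJMP} there are locally $k$-bounded colorings on
$\Omega(km^2/\log m)$ vertices with no properly colored $K_m$. We have not
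pursued the corresponding improvement of Theorem~\ref{thm:rainbow}.

\begin{thebibliography}{99}

\bibitem{AFR} M.~Albert, A.~Frieze and B.~Reed, Multicoloured Hamilton cycles,
\emph{Electron. J. Combin.} 2 (1995), R10.

\bibitem{AJMP} N.~Alon, T.~Jiang, Z.~Miller and D.~Pritikin, Properly colored
subgraphs and rainbow subgraphs in edge-colorings with local constraints,
\emph{Random Structures Algorithms} 23 (2003), 409--433.

\bibitem{Be} A.~Bernshteyn, The local cut lemma, \emph{European J. Combin.} 63
(2017), 95--114.

\bibitem{BE} B.~Bollob\'as and P.~Erd\H{o}s, Alternating Hamiltonian cycles,
\emph{Israel J. Math.} 23 (1976), 126--131.

\bibitem{BKP} J.~B\"ottcher, Y.~Kohayakawa and A.~Procacci, Properly coloured
copies and rainbow copies of large graphs with small maximum degree,
\emph{Random Structures Algorithms} 40 (2012), 425--436.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, A combinatorial theorem,
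\emph{J. London Math. Soc.} 25 (1950), 249--255.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer, Lopsided Lov\'asz local lemma and
Latin transversals, \emph{Discrete Appl. Math.} 30 (1991), 151--154.

\bibitem{LS} L.~Lu and L.~Sz\'ekely, Using Lov\'asz local lemma in the space of
random injections, \emph{Electron. J. Combin.} 14 (2007), R63.

\bibitem{Sh} J.~Shearer, A property of the colored complete graph,
\emph{Discrete Math.} 25 (1979), 175--178.

\bibitem{SV} B.~Sudakov and J.~Volec, Properly colored and rainbow copies of
graphs with few cherries, \emph{J. Combin. Theory Ser. B} 122 (2017), 391--416;
arXiv:1504.06176.

\end{thebibliography}

\end{document}
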